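\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Zeroes of Eigenfunctions of Double Layer Potentials\\ and Schwarz's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\mathbf{R}^2$ be the interior of a real analytic Jordan curve, and let $K$ be the double layer potential on $L^2(\partial\Omega)$. Miyanishi and Suzuki proved that an eigenfunction of $K$ with eigenvalue $\lambda\neq0$ has at most $C|\log|\lambda||$ zeroes, where $C$ depends only on $\Omega$. We give a short proof in which the zeroes are counted by Schwarz's lemma alone: each zero lowers an a priori bound for $|\lambda|$ by a fixed factor.
\end{abstract}

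\section{Introduction and Results}

Let $\Omega\subset\mathbf{R}^2$ be a real analytic region, by which we mean the interior of a regular real analytic Jordan curve. Writing $\nu_y$ for differentiation along the outer normal and $ds_y$ for arc length, we study the operator
$$
(K\psi)(x)\equiv\frac1\pi\int_{\partial\Omega}\psi(y)\;\nu_y\log\frac1{|x-y|}\;ds_y,
\qquad \psi\in L^2(\partial\Omega).
$$
By the classical theory, $K$ is compact, all its eigenvalues belong to $[-1,1)$, and the eigenspace of $-1$ consists of the constants (see \cite{Pl}, and also \cite{Kr}, \cite{KPS}). As the eigenvalues can accumulate only at $0$, there is a number $\rho\in(0,1)$ such that
\begin{equation}\label{gap}
|\lambda|\leq\rho\quad\text{for every eigenvalue }\lambda\neq-1 .
\end{equation}
We use nothing else from potential theory, and these facts enter only in the last lines of the proof.

For an eigenfunction $e_\lambda$ with $Ke_\lambda=\lambda e_\lambda$, let $N(e_\lambda)\subset\partial\Omega$ be its nodal set, and let $\sharp N(e_\lambda)$ be the number of its zeroes counted with multiplicity. Our subject is the following question:

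\medskip
(Q)\ \ How large can $\sharp N(e_\lambda)$ be in terms of $\lambda$?
\medskip

\noindent
The answer is the main theorem of Miyanishi and Suzuki \cite[Theorem 3.10]{MS}, which we reprove in \S2:

\medskip
\noindent\textbf{Theorem \ref{main}.}
Let $\Omega$ be a real analytic region. There is a constant $C>0$, depending only on $\Omega$, such that every eigenfunction $e_\lambda\in L^2(\partial\Omega)$ with $\lambda\neq0$ is real analytic and satisfies
$$
\sharp N(e_\lambda)\leq C\,|\log|\lambda||.
$$

For $\lambda\neq-1$ the inequality becomes strict when $C$ is doubled. For $\lambda=-1$ both sides vanish.

The proof in \cite{MS}, the only one we know of, has two parts. First, $e_\lambda$ is continued to a complex annulus around $\partial\Omega$, following Millar \cite{Mi} and Toth--Zelditch \cite{TZ}. Then the complex zeroes in a smaller annulus are counted by the method of Donnelly--Fefferman \cite{DF}. This second part decomposes $\log|e_\lambda|$ by means of the Green's function of the annulus and the Poincar\'e--Lelong formula. It then applies the maximum principle to the subharmonic remainder, and estimates the Green's function on the smaller annulus.

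We keep the idea of continuing the eigenvalue equation, and dispense with the second part. Only the real zeroes in one period have to be counted, so we may forget periodicity and work in a strip. A strip is conformally a disc, and by Schwarz's lemma a zero can be divided out there without increasing the supremum. Evaluating at a point where $|e_\lambda|$ is largest, we find
\begin{equation}\label{key}
|\lambda|\leq M\,r^{\,\sharp N(e_\lambda)},
\end{equation}
where $M$ and $r<1$ are given explicitly by the continued kernel. The theorem follows at once from (\ref{gap}) and (\ref{key}).

Both lemmas below are classical in substance, and both are proved in full. The continuation of the kernel (Lemma \ref{kernel}) is found in \cite[Proposition 3.7]{MS} and, for the adjoint operator, in \cite[\S2.3]{AKM}. We derive it from a divided difference, a device familiar from the theory of Grunsky coefficients (see e.g.\ \cite{JL}), which handles the diagonal and the off-diagonal points together. Lemma \ref{schwarz} is the Jensen--Blaschke inequality (see \cite[Chapter 15]{Ru}) carried over to a strip. Its use for counting real zeroes, in general simply connected domains, is the growth-and-zeroes theorem of Il'yashenko--Yakovenko (see \cite{IY}, \cite{NY}). Our contribution is only the short route to the theorem that these two facts provide.

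Finally, let us compare with the Laplacian. On a real analytic plane domain, a Neumann eigenfunction with eigenvalue $\mu$ has $O(\sqrt\mu)$ boundary zeroes \cite{TZ}, because its holomorphic extension grows at most like $e^{C\sqrt\mu}$. For $K$ the corresponding growth is $M/|\lambda|$, so $|\log|\lambda||$ plays the role of $\sqrt\mu$.

\section{Nodal sets on analytic curves}

We extend the kernel in \S2.1, divide out zeroes in \S2.2, and prove the theorem in \S2.3.

\subsection{Holomorphic extension of the kernel}

Identify $\mathbf{R}^2$ with $\mathbb{C}$. Let $Q:S^1\to\partial\Omega$ be a positively oriented, bijective, real analytic parametrization with $Q'\neq0$, and put $q(t)=Q(e^{it})$. The outer unit normal at $q(s)$ is $-iq'(s)/|q'(s)|$, so that
$$
(K\psi)(q(t))=\int_0^{2\pi}k(t,s)\,\psi(q(s))\,ds,
\qquad
k(t,s)=-\frac1\pi\,\mathrm{Im}\,\frac{q'(s)}{q(s)-q(t)} .
$$
We write $S_\epsilon=\{z\in\mathbb{C}\;:\;|\mathrm{Im}\,z|<\epsilon\}$.

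\begin{lemma}\label{kernel}
For some $\epsilon>0$, the kernel extends to a bounded continuous function $k(z,s)$ on $S_\epsilon\times\mathbf{R}$ which is holomorphic in $z$.
\end{lemma}

\begin{proof}
The map $Q$ extends holomorphically to an annulus $A\supset S^1$. The divided difference
$$
D(\tau,\zeta)=\frac{Q(\zeta)-Q(\tau)}{\zeta-\tau},\qquad D(\tau,\tau)=Q'(\tau),
$$
is holomorphic on $A\times A$, since near the diagonal it equals $\int_0^1Q'(\tau+\theta(\zeta-\tau))\,d\theta$. It has no zero on $S^1\times S^1$, because $Q$ is injective on $S^1$ and $Q'\neq0$ there. By compactness it has no zero on $\{e^{-\epsilon}\leq|\tau|\leq e^{\epsilon}\}\times S^1$ for small $\epsilon$. Hence
$$
h(z,s)=\frac{\partial_s\,[D(e^{iz},e^{is})]}{D(e^{iz},e^{is})}
$$
is bounded and continuous on $S_\epsilon\times\mathbf{R}$, and holomorphic in $z$. Take the logarithmic $s$-derivative of $q(s)-q(t)=(e^{is}-e^{it})D(e^{it},e^{is})$. Since $\mathrm{Im}\,\frac{ie^{is}}{e^{is}-e^{it}}=\frac12$, we get
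\begin{equation}\label{formula}
k(t,s)=-\frac1{2\pi}-\frac1\pi\,\mathrm{Im}\,h(t,s).
\end{equation}
Replacing $\mathrm{Im}\,h(t,s)$ by $\frac1{2i}\big(h(z,s)-\overline{h(\bar z,s)}\,\big)$ gives the extension.
\end{proof}

We fix such an $\epsilon$ and set
$$
M\equiv2\pi\sup_{S_\epsilon\times\mathbf{R}}|k|,
\qquad
r\equiv\tanh\frac{\pi^2}{4\epsilon}\in(0,1).
$$
Formula (\ref{formula}) also recovers the two standard examples (see e.g.\ \cite{KPS}). They are not needed for the proof.

\begin{example}[The circle]
For $Q(\zeta)=\zeta$ we have $D=1$ and $k=-\frac1{2\pi}$. Every nonzero function of mean zero is an eigenfunction with $\lambda=0$, and it may vanish on a whole arc.
\end{example}

\begin{example}[The ellipse]\label{ellipse}
For $Q(\zeta)=\zeta+b/\zeta$ with $0<b<1$ we have $D=1-b/(\tau\zeta)$ and
$$
k(t,s)=-\frac1{2\pi}-\frac1\pi\sum_{m=1}^\infty b^m\cos m(s+t).
$$
Thus $\cos mt$ and $\sin mt$ $(m\geq1)$ are eigenfunctions with $\lambda=-b^m$ and $\lambda=b^m$ respectively. Each has $2m=2|\log|\lambda||/|\log b|$ zeroes, so the logarithmic order in Theorem \ref{main} is attained.
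\end{example}

\subsection{Dividing out the zeroes}

\begin{lemma}\label{schwarz}
Let $F$ be holomorphic in $S_\epsilon$ with $|F|\leq M$. Let $a_1,\dots,a_n$ be real zeroes of $F$, each listed at most as often as its multiplicity. Then
$$
|F(t)|\leq M\prod_{j=1}^n\tanh\frac{\pi|t-a_j|}{4\epsilon}
\qquad(t\in\mathbf{R}).
$$
\end{lemma}

\begin{proof}
For real $a$, the function $w=e^{\pi(z-a)/(2\epsilon)}$ maps $S_\epsilon$ conformally onto the right half plane. Hence
$$
T_a(z)=\frac{w-1}{w+1}=\tanh\frac{\pi(z-a)}{4\epsilon}
$$
maps $S_\epsilon$ conformally onto the unit disc, with $T_a(a)=0$. If $F(a)=0$, Schwarz's lemma for $M^{-1}F\circ T_a^{-1}$ gives $|F|\leq M|T_a|$. So $F/T_a$ is again holomorphic and bounded by $M$. It has the same zeroes as $F$, except that the multiplicity at $a$ has dropped by one. After $n$ such divisions we have $|F|\leq M|T_{a_1}\cdots T_{a_n}|$.
\end{proof}

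\subsection{The number of zeroes of $e_\lambda$}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\Omega$ be a real analytic region. There is a constant $C>0$, depending only on $\Omega$, such that every eigenfunction $e_\lambda\in L^2(\partial\Omega)$ with $\lambda\neq0$ is real analytic and satisfies
$$
\sharp N(e_\lambda)\leq C\,|\log|\lambda||.
$$
\end{theorem}

\begin{proof}
By Lemma \ref{kernel}, the function
$$
F(z)=\int_0^{2\pi}k(z,s)\,e_\lambda(q(s))\,ds
$$
is holomorphic in $S_\epsilon$, and the eigenvalue equation says that $F(t)=\lambda e_\lambda(q(t))$ for almost all real $t$. Since $\lambda\neq0$, we may take $e_\lambda$ to be real analytic, and then the equality holds for all real $t$.

Normalize $e_\lambda$ so that $\max|e_\lambda|=1$, and let the maximum be attained at $q(t_0)$. Then $|F|\leq M$ and $|F(t_0)|=|\lambda|$. Take any $n$ zeroes of $e_\lambda$, counted with multiplicity. By periodicity we can write them as $q(a_1),\dots,q(a_n)$ with $|t_0-a_j|\leq\pi$. Lemma \ref{schwarz} at $t=t_0$ gives
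$$
|\lambda|\leq Mr^n .
$$
In particular the number of zeroes is finite. We take $n=\sharp N(e_\lambda)$, which proves (\ref{key}).

It remains to absorb $M$. If $\lambda=-1$, then $e_\lambda$ is a nonzero constant and $n=0$. Otherwise (\ref{gap}) applies. Fix $p>0$, depending only on $\Omega$, with $M\rho^p\leq1$. Then
$$
|\lambda|^{p+1}\leq\rho^p\cdot Mr^n\leq r^n,
$$
which is the assertion with $C=(p+1)/|\log r|$.
\end{proof}

\begin{remark}
As in \cite[\S3.2.1]{MS}, the boundary is a single closed curve. The statement is false without this convention. Let $\Omega=\{1<|x|<2\}$, and let $\psi$ equal $1$ on the inner circle and $0$ on the outer one. Then $K\psi$ is minus the double layer potential of the density $1$ for the unit disc. This equals $1$ on $|x|=1$ and $0$ on $|x|>1$. So $K\psi=\psi$, while $\psi$ has infinitely many zeroes.
\end{remark}

\section{Conclusion}

The nodal estimate of Miyanishi and Suzuki follows from the boundedness of the kernel in a strip, one application of Schwarz's lemma for each zero, and the classical gap (\ref{gap}). Inequality (\ref{key}) does not use the gap. It holds, with the same proof, for the eigenfunctions with $\lambda\neq0$ of any integral operator on the circle whose kernel has the property in Lemma \ref{kernel}. The order $|\log|\lambda||$ is sharp by Example \ref{ellipse}, but we do not claim that our constant $C$ is optimal.

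\end{document}
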